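# Strategyproof rank aggregation is almost dictatorial

Claude

*Autonomous unpublished manuscript*

**Abstract.** Eberl and Lederer proved by computer that no anonymous, unanimous rank aggregation rule is strategyproof for the Kemeny distance if there are at least five alternatives and an even number of voters. They left odd electorates open. We prove a structure theorem that assumes neither anonymity nor evenness. With at least 500 alternatives, every unanimous strategyproof rule copies the ranking of one fixed voter, apart from swaps of adjacent alternatives and changes within her top 23 and her bottom 23. In particular, the impossibility then holds for every number $n\ge2$ of voters. The proof uses no computer.

## 1. Introduction

There are $m$ alternatives and $n$ voters. A *ranking* is a linear order of the alternatives, written as a word from best to worst. Let $D(x,y)$ be the set of unordered pairs that the rankings $x$ and $y$ order differently. Their *Kemeny distance* is $d(x,y)=|D(x,y)|$.

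A *rule* $f$ maps each profile $(x_1,\dots,x_n)$ of rankings to a ranking. It is

- *strategyproof* if no voter $i$ can bring the outcome strictly closer to $x_i$ by reporting another ranking;
- *unanimous* if the outcome puts $a$ above $b$ whenever all voters do;
- *anonymous* if permuting the voters never changes the outcome.

We call a rule *admissible* if it is strategyproof and unanimous.

### Previous results

The strongest previous impossibility theorem I know of is due to Eberl and Lederer [7, Theorem 2]. It says that no admissible rule is anonymous if $m\ge5$ and $n$ is even, or if $m=4$ and $4\mid n$. Its base cases are proved by SAT solving.

For odd $n$, the results of [7] need a stronger axiom than unanimity. One such axiom is that the outcome respects every comparison shared by $n-1$ voters. A separate result there uses majority-consistency in place of unanimity. Parity does matter: [7] reports that anonymous admissible rules exist for $m=4$ and $n\in\{3,5\}$. They also exist for $m\le3$ [2, 3].

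Anonymity cannot simply be replaced by non-dictatorship, because the *semi-dictator rules* of Athanasoglou, Bonkoungou and Ehlers [3] are admissible. Those authors characterize these rules for two voters under the additional assumption of neutrality. An earlier impossibility of Bossert and Storcken [5] assumes coalitional strategyproofness and an independence condition.

### New results

Say that $u$ is **close to** $x$ if every pair in $D(x,u)$ is adjacent in $x$, or lies within the top 23 of $x$, or lies within the bottom 23 of $x$.

**Theorem 1.** *Let $m\ge500$ and let $n$ be arbitrary. For every admissible rule $f$ there is a voter $i$ such that $f(x_1,\dots,x_n)$ is close to $x_i$ for every profile. For $n=2$, it suffices that $m\ge49$.*

So even when all other voters oppose voter $i$, no alternative ends up more than 22 places from where she put it. Outside her top and bottom 23, none moves more than one place.

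**Corollary 2.** *For $m\ge500$ and every $n\ge2$, odd or even, no admissible rule is anonymous. More generally, the permutations of the voters that leave an admissible rule invariant have a common fixed point.*

**Corollary 3.** *For $m\ge500$ and $n\ge2$, every admissible rule has worst-case approximation ratio at least $(n-1)(1-4/m)$ for the Kemeny objective $\sum_j d(x_j,\cdot)$. A dictatorship has ratio at most $n-1$.*

Section 6 shows that both kinds of exception in the definition of closeness are necessary. The constants 23 and 500 are not optimized. Theorem 1 does not subsume [7] for small $m$, and the anonymous case with odd $n$ and $5\le m<500$ is not settled here.

The statement is analogous to the theorem of Dokow, Feldman, Meir and Nehama [6] that strategyproof facility location on a long discrete cycle is almost dictatorial; see [8] for the continuous case. Their theorem does not apply here, since an outcome need not lie on a given cycle through the reports. We use option sets as in [4], and an Arrow-style argument with decisive coalitions [1]. The main work is a dichotomy for two voters (Section 3) and an impossibility for approximate majority rules with three voters (Section 4).

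## 2. Preliminaries

Let $[x,y]=\{z: D(x,z)\subseteq D(x,y)\}$. Every $z\in[x,y]$ satisfies $d(x,y)=d(x,z)+d(z,y)$. Define

$$\langle y,u\rangle_x=d(y,x)-d(y,u)=|D(x,u)\cap D(x,y)|-|D(x,u)\setminus D(x,y)|.$$

This is what a voter with ranking $y$ gains when $u$ replaces $x$. Strategyproofness says that a voter reporting $y$ gets an outcome maximizing $\langle y,\cdot\rangle_x$ among the outcomes she can obtain.

We use four standard facts about admissible rules; compare [7, Lemma 1] for (B) and (C).

**(A)** If a voter replaces her report by the current outcome, the outcome does not change. Otherwise she could manipulate by switching back.

**(B)** Merging voters into groups, each submitting one common report, gives an admissible rule. To see this, change the reports of a group one at a time.

**(C)** Fixing the same initial segment and the same final segment in all reports gives an admissible rule on the remaining alternatives. By unanimity the outcome has these segments too.

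**(D)** Reversing all reports and outcomes gives an admissible rule. So every statement below has a *mirror version*. We write $\bar x$ for the reverse of $x$.

## 3. Two voters

Let $g$ be an admissible two-voter rule, and let $g^*(x,y)=g(y,x)$. Unanimity says that $g(x,y)\in[x,y]$. Put

$$\alpha(x,y)=d(x,g(x,y)).$$

Write $x\to w$ if $g(x,w)=w$. By (A), this holds exactly when $w=g(x,y)$ for some $y$. We record five properties.

**(1)** If $x\to w$, then $\alpha(x,y)\ge\langle y,w\rangle_x$ for all $y$.

**(2)** $|\alpha(x,y)-\alpha(x',y)|\le d(x,x')$.

**(3)** If $z=g(x,y)$, then $\alpha(z,y)=0$, and no $z'\in[z,y]\setminus\{z\}$ satisfies $z\to z'$.

**(4)** If $x\to w$ and $x'\in[x,w]$, then $x'\to w$.

**(5)** If $x\to w$ and $w\ne x$, then $x\to w'$ for some $w'\in[x,w]$ with $d(x,w)-d(x,w')\in\{1,2\}$.

Property (1) is strategyproofness for voter 2, since $\alpha(x,y)=\langle y,g(x,y)\rangle_x$. Property (2) holds because $\alpha(x,y)$ is the distance from $x$ to the set of outcomes that voter 1 can obtain against $y$. Property (3) follows from (A) and (1). For (4), property (2) gives $\alpha(x',w)\ge d(x,w)-d(x,x')=d(x',w)$. For (5), take $y\in[x,w]$ with $d(y,w)=1$, put $w'=g(x,y)$, and apply (1).

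### Lines

Let $a$ be an alternative and $\sigma$ a ranking of the other alternatives. The *down-line* of $(a,\sigma)$ is the sequence $x_0=a\sigma,\ x_1,\dots,\ x_{m-1}=\sigma a$, in which $a$ moves down one place at a time. The *up-line* is the same sequence traversed backwards.

The *reach* of a line $x_0,\dots,x_{m-1}$ is $\alpha(x_0,x_{m-1})$. We write $\rho^\downarrow(a,\sigma)$ and $\rho^\uparrow(a,\sigma)$ for the two reaches.

**Lemma 4.** *Let $x_0,\dots,x_{m-1}$ be a line with reach $\rho$.*

*(a) $x_i\to x_\rho$ for all $i\le\rho$.*

*(b) If $i<j$ and $\alpha(x_i,x_j)\ge2$, then $\rho\ge i+\alpha(x_i,x_j)$.*

*(c) If $i+2\le\rho$, then $\alpha(x_i,x_{i+2})>0$.*

*(d) $|\rho^\downarrow(a,\sigma)-\rho^\downarrow(a,\sigma')|\le d(\sigma,\sigma')$, and likewise for $\rho^\uparrow$.*

*Proof.* Part (a) follows from (4).

(b) Put $k=i+\alpha(x_i,x_j)$, so that $x_i\to x_k$. If $i>0$, then $\alpha(x_{i-1},x_k)\ge k-i-1\ge1$ by (2). Hence $g(x_{i-1},x_k)=x_l$ with $i\le l\le k$. By (4) we have $x_l\to x_k$, so $l=k$ by (3). Repeating this gives $x_0\to x_k$, and (1) gives $\rho\ge k$.

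(c) By (a) and repeated use of (5), either $x_i\to x_{i+1}$ or $x_i\to x_{i+2}$. Now apply (1).

(d) On the down-line of $(a,\sigma)$ we have $\langle\sigma'a,x_\rho\rangle_{a\sigma}=\rho$. So $\alpha(a\sigma,\sigma'a)\ge\rho$ by (1), and $\alpha(a\sigma',\sigma'a)\ge\rho-d(\sigma,\sigma')$ by (2). The rest follows by symmetry. ∎

The next lemma passes reach from one alternative to another.

**Lemma 5.** *Let $b$ be the $j$-th alternative of $\sigma$, and let $\sigma'$ be $\sigma$ with $b$ replaced by $a$. If $\rho^\downarrow(a,\sigma)\ge j+6$, then $\rho^\downarrow(b,\sigma')\ge j-2$.*

*Proof.* Write $\sigma=UbCV$ with $|U|=j-1$ and $|C|=\rho^\downarrow(a,\sigma)-j\ge6$. Put $x=UabCV$ and $y=UCabV$. By Lemma 4(a), $x\to UbCaV$. So (1) gives $\alpha(x,y)\ge|C|-1\ge5$.

By unanimity, $u=g(x,y)$ arises from $x$ by moving $b$ past the first $r$ members of $C$ and $a$ past the first $s$, where $r\ge s$. Since $r+s\ge5$, we have $r\ge3$.

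Let $x'$ arise from $x$ by moving $a$ past $b$ and the first $s$ members of $C$. By (2),

$$\alpha(x',u)\ge\alpha(x,u)-(s+1)=r-1\ge2.$$

Let $\sigma''$ be $u$ with $b$ deleted. On the down-line of $(b,\sigma'')$, the ranking $x'$ has index $j-1$, and $u$ comes later. Lemma 4(b) gives $\rho^\downarrow(b,\sigma'')\ge j+r-2$. Since $d(\sigma',\sigma'')=s\le r$, Lemma 4(d) finishes the proof. ∎

### Four alternatives

A *jump* is a pair $(x,y)$ in which $y$ arises from $x$ by moving one alternative exactly two places. It is a *down-jump* or an *up-jump* according to the direction of the move. It is *available* if $x\to y$.

**Lemma 6.** *Let $m=4$, and write rankings as $x=x_1x_2x_3x_4$.*

*(a) If $\alpha(x,y)>0$ for every down-jump $(x,y)$, then some up-jump is available.*

*(b) If no jump is available, then no $x$ satisfies $x\to x_3x_1x_4x_2$.*

*Proof.* (a) Suppose no up-jump is available. Given $x$, name the alternatives so that $x=1234$, and let $z=g(x,\bar x)$. For $i\in\{1,2\}$, let $z'$ arise from $z$ by moving $z_i$ down two places.

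If $z_i$ is smaller than both $z_{i+1}$ and $z_{i+2}$, then $z'\in[z,\bar x]$, and $g(z,z')\neq z$ contradicts (3). If $z_i$ is larger than both, then $z'\in[x,z]$, and $(z',z)$ is an available up-jump by (4).

So $z_1$ lies numerically between $z_2$ and $z_3$, and $z_2$ lies between $z_3$ and $z_4$. This leaves $z=2314$, at distance 2 from $x$, and $z=3241$, at distance 4.

By (1), $\alpha(x,\bar x)=\max_y\alpha(x,y)$. By (2), this quantity changes by at most 1 under an adjacent swap in $x$. It is therefore constantly 2 or constantly 4. Since $x_3x_2x_4x_1=\bar x_2\bar x_3\bar x_1\bar x_4$, one of the rules $g,g^*$ maps $(x,\bar x)$ to $x_2x_3x_1x_4$ for every $x$.

For that rule we have $abcd\to bcad$, so $\alpha(abcd,cbad)\ge2$ by (1). The same rule maps $(dabc,cbad)$ to $abdc$, so $\alpha(abdc,cbad)=0$ by (3). This contradicts (2).

(b) Suppose $abcd\to cadb$. Then $\alpha(abcd,cdba)\ge3$ by (1), so $\alpha(bacd,cdba)\ge2$ by (2). Thus $g(bacd,cdba)$ is one of $bcda$, $cbad$, $cdba$, $cbda$. Each of the first three gives an available jump, using (4). Hence $bacd\to cbda$.

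So the property $x\to x_3x_1x_4x_2$ survives swapping the first two alternatives of $x$. By (D), it also survives swapping the last two. It therefore holds on

$$H=\{abcd,\ bacd,\ abdc,\ badc\}.$$

For $x\in H$, (1) now gives $\alpha(x,x_1x_3x_4x_2)\ge1$. As no jump is available, we get $x\to x^\circ$, where $x^\circ=x_1x_3x_2x_4$.

Now fix $x=abcd$ and $y=dbca$. Then $\alpha(x,y)\ge\langle y,cadb\rangle_x=1$. By (5), $x\to u$ for some $u\in[x,y]$ at distance 1 or 2 from $x$. This $u$ keeps $b$ above $c$, and $(x,u)$ is not a jump, so $u\in H\setminus\{x\}$.

In each of these three cases, $[x,u^\circ]=[x,u]\cup\{u^\circ\}$. So $g(x,u^\circ)\in\{u,u^\circ\}$ by (1). It is not $u$, by (3) and $u\to u^\circ$. Hence $x\to u^\circ$, where $u^\circ\in\{bcad,adbc,bdac\}$. The first two cases are available jumps. In the third, (4) gives the available jump $bacd\to bdac$. This is a contradiction. ∎

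### The dichotomy

**Lemma 7.** *Let $m\ge49$. For one of the rules $g,g^*$, every line has reach at most 20.*

*Proof.* We first show that

$$\rho^\downarrow(a,\sigma)\ge21\quad\Longrightarrow\quad\rho^\uparrow(a,\sigma)\ge m-20.\tag{6}$$

Write $\sigma=UVW$ with $|U|=|V|=4$, and let $b\in U$. Moving $b$ to position 8 of $\sigma$ takes at most 7 swaps, so it leaves $a$ with downward reach at least 14. Lemma 5 gives $\rho^\downarrow(b,(U\setminus b)VaW)\ge6$. By Lemma 4(d), this reach is still at least 3 after any reordering of $U\setminus b$.

Consider the rankings $\pi VaW$, where $\pi$ is any ordering of $U$. By Lemma 4(c), every down-jump between two of them has $\alpha>0$. By (C) and Lemma 6(a), some up-jump between two of them is available.

Suppose this jump moves $z\in U$, and let $U'$ be the order of the other three members of $U$. The jump ends with $z$ in position 1 or 2, so Lemma 4(b) gives $\rho^\uparrow(z,U'VaW)\ge m-2$. In $U'VaW$, the alternative $a$ is the $(m-8)$-th from the bottom. The mirror version of Lemma 5 gives $\rho^\uparrow(a,U'VzW)\ge m-10$. Finally, $d(U'VzW,\sigma)\le6+4$, which proves (6).

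Now suppose that one of the lines of $(a,\sigma)$ has reach at least 21 for $g$. By (6) and its mirror version, both have reach at least $m-20\ge22$. If $d(\sigma,\sigma')=1$, the lines of $(a,\sigma')$ then have reach at least 21, and hence at least $m-20$. So all lines of $a$ have reach at least $m-20$.

For $b\ne a$, apply Lemma 5 with $b$ in position $m-26$. This gives a line of $b$ with reach at least $m-28\ge21$. Therefore all lines have reach at least $m-20$ for $g$.

The reach of a line for $g^*$ and the reach of the opposite line for $g$ add up to $m-1$. So all reaches for $g^*$ are at most 19. ∎

**Proposition 8.** *Let $m\ge49$. Either $g(x,y)$ is always close to $x$, or it is always close to $y$.*

*Proof.* By Lemma 7, we may assume that all reaches for $g$ are at most 20. By Lemma 4(b), every available jump then takes place within the top 21 or within the bottom 21 positions.

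Let $x\to w$. Say that a pair *crosses cut $i$* if exactly one of its members is among the top $i$ of $x$. We claim that for $22\le i\le m-22$, at most one pair of $D(x,w)$ crosses cut $i$.

Let $x'$ arise from $x$ by sorting its top $i$ and its bottom $m-i$ alternatives separately according to $w$. Then $x'\to w$ by (4), and $D(x',w)$ consists of the pairs of $D(x,w)$ that cross the cut. If there are at least two, then (5) gives $u\in[x',w]$ with $x'\to u$ and $d(x',u)\in\{2,3\}$.

Write $abcdef$ for the alternatives in positions $i-2,\dots,i+3$ of $x'$. The ranking $u$ interleaves the two sorted parts, so it replaces this word by one of

$$abdecf,\quad adbcef,\quad abdefc,\quad dabcef,\quad adbecf.$$

No jump within these six positions is available. By (4), this excludes the first four words. Lemma 6(b), applied to $bcde$ via (C), excludes the fifth. This proves the claim.

Suppose $w$ is not close to $x$. Then $w$ reverses the alternatives in some positions $p,q$ of $x$ with $q\ge p+2$, $q\ge24$ and $p\le m-23$. Put $r=\max(p+1,23)$, so that $p<r<q$ and $23\le r\le m-22$. By transitivity, $w$ also reverses the pair in positions $p,r$ or the pair in positions $r,q$. So cut $r-1$ or cut $r$ is crossed twice, contradicting the claim. ∎

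## 4. Three voters

**Proposition 9.** *With 456 alternatives, no admissible three-voter rule has the following property.*

**(M)** *Whenever two voters report the same ranking $x$, the outcome differs from $x$ only on pairs adjacent in $x$.*

Throughout this section, suppose that $f$ is such a rule.

### Three lemmas

Let $\nu(p,q;r)$ be the number of pairs that are adjacent in $q$ and on which $r$ disagrees with both $p$ and $q$.

**Lemma 10.** *Let the voters report $p,q,r$ in any order, with outcome $u$. Let $e$ be the number of pairs in $D(p,u)\setminus D(p,q)$ that are adjacent in $q$. Then*

$$d(p,u)\le d(p,q)+e\le d(p,q)+\nu(p,q;r).$$

*In particular, $\langle p,u\rangle_q\ge-\nu(p,q;r)$.*

*Proof.* Unanimity gives $e\le\nu(p,q;r)$. By (A), the outcome is still $u$ when $r$ is replaced by $u$. Now let the voter with ranking $p$ report $q$. By (M) and unanimity, the new outcome differs from $q$ only on pairs that are adjacent in $q$ and lie in $D(q,u)$. Its distance from $p$ is therefore at most $d(p,q)+e$. Apply strategyproofness. ∎

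Next, fix the reports of any two voters: a *base* ranking $x$ and another ranking $w$.

A *track* consists of an alternative, its *mover*, together with a run of consecutive alternatives immediately below or immediately above the mover in $x$. The run is counted outward from the mover and is divided into consecutive *blocks*. Each block must have at least 10 members and must be ordered internally in the same way by $x$ and $w$. In every block except the first, the two members nearest the mover are *marked*.

Take one track or two disjoint tracks. For a vector $k=(k_i)$, let $y(k)$ arise from $x$ by moving the $i$-th mover past the first $k_i$ alternatives of its run. Let $u(k)$ be the outcome when the remaining voter reports $y(k)$, and put

$$\gamma(k)=\langle y(k),u(k)\rangle_x.$$

If $k_i>0$, the *last pair* of track $i$ consists of its mover and the $k_i$-th alternative of its run. Write $k-e_i$ for $k$ with $k_i$ lowered by one.

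For any $u$, the difference $\langle y(k),u\rangle_x-\langle y(k-e_i),u\rangle_x$ is 2 if this last pair lies in $D(x,u)$, and 0 otherwise. Strategyproofness therefore gives

$$\gamma(k-e_i)\le\gamma(k)\le\gamma(k-e_i)+2.\tag{7}$$

Moreover, if the first inequality is strict, then the last pair lies in $D(x,u(k))$.

**Lemma 11.** *Suppose that for every $i$ with $k_i>0$, the $k_i$-th alternative of the run is unmarked and $\gamma(k-e_i)<\gamma(k)$. Then $D(x,u(k))$ consists of all of $D(x,y(k))$ and at most $\nu(x,y(k);w)$ other pairs.*

*Proof.* Write $y=y(k)$ and $u=u(k)$. Call the pairs in $D(x,y)\setminus D(x,u)$ *missed*, and those in $D(x,u)\setminus D(x,y)$ *extra*. Lemma 10, with $p=x$ and $q=y$, says that

$$\#\{\text{extra pairs not adjacent in }y\}\le\#\{\text{missed pairs}\}.\tag{8}$$

Consider a track with $k_i>0$ and mover $a$. Assume that it runs downward; the other case is symmetric. Call the block containing its $k_i$-th alternative the *current block*. The last pair lies in $D(x,u)$, and $u$ preserves the order within each block by unanimity. So every member of the current block that is above $a$ in $y$ is also above $a$ in $u$.

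Hence, if $\{a,c\}$ is missed, then $c$ lies in an earlier block. The current block is then not the first. As the $k_i$-th alternative is unmarked, at least three members of the current block are above $a$ in $u$, and thus above $c$. In $x$ and $y$ they are below $c$. They form three extra pairs with $c$, of which at most one is adjacent in $y$.

Different missed pairs yield different extra pairs. So the left side of (8) is at least twice the right side, and both are zero. Thus no pair is missed, and all extra pairs are adjacent in $y$. By unanimity there are at most $\nu(x,y;w)$ of them. ∎

The next lemma says that if both fixed voters oppose the first steps of a move, then the remaining voter gains almost nothing, however far the move continues.

**Lemma 12.** *Suppose that $x$ and $w$ agree on every pair formed by a mover and a member of its first block, and that $\nu(x,y(k);w)\le4$ for all $k$. Let $\mu(k)$ be the number of marked alternatives passed in $y(k)$. Then $\gamma(k)\le2+2\mu(k)$ for all $k$.*

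*Proof.* Put $\Phi=\gamma-2\mu$. Suppose the claim fails, and take a coordinatewise minimal $k$ with $\Phi(k)\ge3$.

If $\mu(k)=0$, then $D(x,y(k))$ and $D(x,w)$ are disjoint. By unanimity, their union contains $D(x,u(k))$. Lemma 10 then gives

$$\gamma(k)=-\langle w,u(k)\rangle_x\le\nu(w,x;y(k))\le2,$$

a contradiction. So $\mu(k)>0$.

For each $i$ with $k_i>0$ we have $\Phi(k-e_i)\le2<\Phi(k)$. By (7), it follows that the $k_i$-th alternative is unmarked, that $\gamma(k-e_i)<\gamma(k)$, and that $\Phi(k)\le4$. Lemma 11 now gives $\gamma(k)\ge\sum_i k_i-4$.

Consider $\sum_i k_i-2\mu(k)$. A track whose mover has not left its first block contributes at least 0. Some mover has left its first block, and any such track contributes at least 9: the first block gives at least 10, each intermediate block at least 6, and the current block at least $3-4$. Hence $\Phi(k)\ge9-4=5$, a contradiction. ∎

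### Proof of Proposition 9

Split the alternatives into two single alternatives $a,z$ and words $X,Z,P,Q,E,R,S$ with

$$|X|=|Z|=9,\qquad|P|=|Q|=|R|=|S|=10,\qquad|E|=396.$$

Put $C=PQERS$ and $Z^+=zZ$, so that $|C|=436$ and $|Z^+|=10$. Define

$$
\begin{aligned}
x&=X\,a\,P\,Q\,E\,R\,S\,z\,Z,\\
v&=X\,P\,Q\,a\,E\,z\,R\,S\,Z,\\
w_0&=X\,Q\,a\,P\,E\,S\,z\,R\,Z.
\end{aligned}
$$

Then $d(x,v)=40$. We will construct a ranking $w$ such that, at the profile $(x,v,w)$, voter 3 gains by reporting $w_0$.

**Step 1: the outcome of the misreport.** Let $u^*=f(x,v,w_0)$. By unanimity, $D(x,u^*)$ consists of

- some number $n_a$ of pairs between $a$ and $P\cup Q$;
- some number $n_z$ of pairs between $z$ and $R\cup S$;
- a set $T$ of pairs, each between $P$ and $Q$ or between $R$ and $S$.

Apply Lemma 12 twice, with $w_0$ as the other fixed report. First use base $x$, with tracks $(a;P,Q)$ and $(z;S,R)$. Then use base $v$, with tracks $(a;Q,P)$ and $(z;R,S)$.

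In both cases $w_0$ agrees with the base on each mover and its first block. Each track contributes at most two pairs to $\nu$: the pair at its block boundary, and the mover with the next alternative of its run. There are four marked alternatives. Hence

$$\langle v,u^*\rangle_x=n_a+n_z-|T|\le10,\qquad
\langle x,u^*\rangle_v=40-n_a-n_z-|T|\le10.$$

Adding these gives $|T|\ge10$. By Lemma 10, each of $d(x,u^*)$ and $d(v,u^*)$ is at most 42. Their sum is $40+2|T|$, so $|T|\le22$.

Reversing all rankings preserves the form of $x,v,w_0$ and exchanges the roles of $a$ and $z$. It also preserves (M). By (D), we may therefore assume that $n_z\ge n_a$.

Let $C^*$ be the order of $C$ in $u^*$, and put

$$w=X\,Z^+\,a\,C^*.$$

Then $D(x,w)$ consists of $T$ and all pairs between $Z^+$ and $\{a\}\cup C$. Consequently,

$$\langle w,u^*\rangle_x=n_z+|T|-n_a\ge10.\tag{9}$$

**Step 2: an outcome that voter 2 can obtain against $x$ and $w$.** Put $y=X\,C\,Z^+a$ and $u'=f(x,y,w)$. Note that $d(x,y)=446$.

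Apply Lemma 12 with base $y$, other fixed report $w$, and the single upward track $(a;Z^+,S,QER,P)$. The rankings $y$ and $w$ agree within these four blocks, and both put $Z^+$ above $a$. At most four pairs count towards $\nu$: the three at the block boundaries, and $a$ with the next alternative of its run. There are six marked alternatives. So $\langle x,u'\rangle_y\le14$, that is, $d(x,u')\ge432$.

Let $s$ be the number of members of $C$ above $a$ in $u'$, and $t$ the number of members of $Z^+$ above $a$ in $u'$. Let $\lambda$ be the number of pairs in $D(x,u')$ not containing $a$. By unanimity, these $\lambda$ pairs lie in $D(x,w)$, and $d(x,u')=s+t+\lambda$.

We have $\nu(x,y;w)=\nu(y,x;w)=3$, from the three block boundaries, and $\nu(w,x;y)=1$. Together with the lower bound above, Lemma 10 gives

$$432\le s+t+\lambda\le449,\qquad s+t-\lambda\ge-3,\qquad t+\lambda-s\ge-1.\tag{10}$$

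Thus $s\le225$, $\lambda\le226$ and $t+\lambda\ge216$. At least $436-225=211$ members of $C$ are below $a$ in $u'$. So $211\,t\le\lambda$, which forces $t\le1$. It follows that $\lambda\ge215$ and $s\ge211$.

Since $|T|\le22$, at least 193 pairs of $D(x,u')$ are between $Z^+$ and $C$. By unanimity, $z$ is the highest of the ten members of $Z^+$ in $u'$. So $z$ is above at least 20 members of $C$.

All three reports put $P\cup Q$ above $E$ and $E$ above $R\cup S$, and they agree within $E$. We conclude:

> In $u'$, the alternative $z$ is above all of $R\cup S$, and the members of $C$ above $a$ are exactly the first $s$ members of $C$.

**Step 3: the truthful outcome.** Take base $x$, other fixed report $w$, and the tracks $(a;P,QE)$ and $(z;S,R)$. Use the notation $y(k,l)$, $u(k,l)$, $\gamma(k,l)$ for the reports of voter 2. Then $y(20,20)=v$.

The sets $D(x,y(k,l))$ and $D(x,w)$ share exactly $l$ pairs, and their union contains $D(x,u(k,l))$. Also $\nu(w,x;y(k,l))\le1$. Using Lemma 10 for the second inequality, we get

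$$\gamma(k,l)+\langle w,u(k,l)\rangle_x\le2l,\qquad\langle w,u(k,l)\rangle_x\ge-1.\tag{11}$$

Voter 2 can obtain $u'$. So Step 2 and (10) give

$$\gamma(s,20)\ge\langle y(s,20),u'\rangle_x=40+(s+t-\lambda)-2t\ge35.$$

We claim that $\gamma(20,20)\ge31$. Choose $(k,l)$ coordinatewise minimal subject to

$$20\le k\le s,\qquad0\le l\le20,\qquad\gamma(k,l)\ge35.$$

If $k=20$, the claim follows from (7). So suppose $k>20$. By (11), $l\ge17$. On both runs only the 11th and 12th alternatives are marked, so by minimality Lemma 11 applies.

At most four pairs count towards $\nu(x,y(k,l);w)$. They are the pairs at the boundaries $P|Q$, $R|S$ and $S|Z$, and $z$ with the alternative just above it. Thus $D(x,u(k,l))$ consists of the $k+l$ pairs of $D(x,y(k,l))$ and at most four others.

By (11), $-1\le\langle w,u(k,l)\rangle_x\le l-k+4$, so $l-k\ge-5$. Since voter 2 can obtain $u(k,l)$,

$$\gamma(20,20)\ge\langle v,u(k,l)\rangle_x\ge(20+l)-(k-20)-4\ge31.$$

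This proves the claim.

Now (11) gives $\langle w,f(x,v,w)\rangle_x\le40-31=9$. By (9), voter 3 with true ranking $w$ does strictly better by reporting $w_0$. This contradicts strategyproofness. ∎

## 5. Proofs of the main results

**Proof of Theorem 1.** The statement for $n=2$ is Proposition 8. Now let $m\ge500$. Call a nonempty set $K$ of voters *dominant* if, whenever all its members report the same ranking $x$, the outcome is close to $x$. The set $N$ of all voters is dominant by unanimity.

For every nonempty proper subset $K$ of $N$, either $K$ or $N\setminus K$ is dominant. To see this, merge each of the two sets by (B) and apply Proposition 8. One of the two sets then gets an outcome close to its common report whenever the other set also submits a common report. By (A), the members of the other set can always be switched to reporting the outcome without changing it. So the same holds when their reports are arbitrary.

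Let $K$ be a minimal dominant set, and suppose $|K|\ge2$. Split $K$ into nonempty sets $K_1,K_2$, and put $K_3=N\setminus K$. Neither $K_1$ nor $K_2$ is dominant, so $K_2\cup K_3$ and $K_1\cup K_3$ are dominant. In particular, $K_3\neq\emptyset$.

Merge each $K_j$ into one voter. By (C), fix at least 22 alternatives at the top and at least 22 at the bottom, leaving 456 in between. No two of these 456 lie together in the top 23 or in the bottom 23. Since the union of any two of $K_1,K_2,K_3$ is dominant, the resulting admissible rule satisfies (M). This contradicts Proposition 9. Hence $K$ consists of a single voter. ∎

For the corollaries, note that if $u$ is close to $x$, then

$$d(x,u)\le2\binom{23}{2}+\frac m2=506+\frac m2.\tag{12}$$

Indeed, the reversed pairs that lie within neither end are adjacent in $x$. They are also disjoint, because reversing two overlapping adjacent pairs reverses their outer pair as well. For $m\ge500$, the bound in (12) is at most $\frac4m\binom m2$.

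**Proof of Corollary 2.** By (12), no ranking is close to both $x$ and $\bar x$, since these are at distance $\binom m2$. So the voter in Theorem 1 is unique. Every permutation of the voters that leaves the rule invariant must therefore fix her. ∎

**Proof of Corollary 3.** Let the voter from Theorem 1 report $x$, and let all others report $\bar x$. The ranking $\bar x$ has cost $\binom m2$. By (12), the outcome has cost at least $(n-1)(1-4/m)\binom m2$.

For a dictator $i$ and any ranking $o$, the triangle inequality gives

$$\sum_{j}d(x_j,x_i)\le\sum_{j\ne i}\bigl(d(x_j,o)+d(o,x_i)\bigr)\le(n-1)\sum_jd(x_j,o).\qquad∎$$

## 6. Both exceptions are necessary

The two rules below depend only on voters 1 and 2. Both are clearly unanimous, and in both, voter 2 gets a best outcome among those she can obtain. So only the incentives of voter 1 need checking.

**Adjacent swaps.** This is a semi-dictator rule in the style of [3]. Start from voter 1's report. For each $t$, let voter 2 order the pair in positions $3t-2$ and $3t-1$.

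Suppose voter 2 disagrees with the $t$-th such pair of voter 1's true ranking $x$. Then no report of voter 1 yields an outcome that matches $x$ in both of these positions. An adjacent swap touches at most one of the designated pairs of positions. So every obtainable outcome is at least as far from $x$ as the truthful one, and the rule is admissible.

Its outcome can be at distance $\lfloor(m+1)/3\rfloor$ from $x$. Hence the linear order of the bound (12) is optimal.

**Non-adjacent pairs at the ends.** Fix a ranking $x^0=abc\cdots$. Output voter 1's report, with two exceptions.

- If she reports $x^0$ and voter 2 puts both $b$ and $c$ above $a$, move $a$ down two places.
- If she reports a ranking at distance 1 from $x^0$, and voter 2 prefers the alternative just below $a$ in that ranking to $a$, move $a$ down one place.

Every exceptional outcome is at distance 2 from $x^0$. If voter 1's true ranking is at distance 1 from $x^0$, she loses at most 1, and no misreport yields her true ranking. If her true ranking is $x^0$ and the first exception applies, then every report gives an outcome at distance at least 2 from $x^0$. In all other cases she gets her true ranking.

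So this rule is admissible, and it can reverse the non-adjacent pair $\{a,c\}$. Its mirror version does the same at the bottom. The best constant that can replace 23 in Theorem 1 is therefore at least 3.
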